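\documentclass[12pt,onecolumn,final]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Ph}{\boldsymbol{\Phi}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Optimal Pilots for MIMO-OFDM Channel Estimation \\ with Fewer Pilots than Taps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we solve the pilot design problem for a class of MIMO-OFDM channels that have more unknown taps than there are pilots. The class consists of the Rayleigh channels whose power delay profile is completely monotone, and it includes the exponential profile, sums of exponentials and power laws. We optimize jointly over the pilot frequencies, the pilot powers and the sequences sent by $M$ transmit antennas. For $MQ$ pilots, we prove that equispaced equal-power combs minimize the mean-square error and maximize the mutual information between the channel and the observations. The result is exact for every $M$, every $Q$ and every signal-to-noise ratio. We also find all optimal designs: they are precisely those that are orthogonal on the first $Q$ taps. We then derive the minimum estimation error for continuous delay profiles in the wideband limit, with a closed form in the exponential case. An example shows that combs can be suboptimal if the profile is only decreasing and convex.
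\end{abstract}

\section{Introduction}

Coherent OFDM receivers learn the channel from pilot tones, and every pilot takes the place of a data symbol. When many antennas or users share the same pilots, the number of unknown channel taps can easily exceed the number of observations. The estimate of each tap is then contaminated by the other taps, even in the absence of noise. The amount of contamination depends on where the pilots are placed and on what is sent over them.

Pilot design is well understood when the pilots are at least as many as the unknowns \cite{Tong04}. For a single antenna, equispaced tones were shown to minimize the mean-square error (MSE) in \cite{Negi98}, and to maximize bounds on the capacity in \cite{Adireddy02,Ohno04}. For $M$ antennas and $L$ taps, optimal designs were characterized in \cite{Barhumi03,Minn06} by the orthogonality of the $ML$ delayed pilot sequences. These results rest on making a Gram matrix diagonal, which is impossible with fewer than $ML$ pilots. In particular, they never apply exactly to the exponential profile, a standard model for OFDM channel estimation \cite{Edfors98}, unless it is truncated to a short enough length.

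Less is known with fewer pilots. If arbitrary linear measurements of the channel are allowed, one should sound the strongest eigenvectors of its covariance \cite{Kotecha04}, but a pilot tone cannot measure a single tap. For sampling in time, equal spacing was proved optimal for first-order Gauss--Markov processes in \cite{Dong04} and \cite[Example~2]{Boda18}, by means of the Markov property. In \cite{Bash12}, equal powers were shown to be asymptotically optimal for samples that are already equispaced and meet the Nyquist criterion. Equally spaced points on a circle also minimize every pair energy that is completely monotone in the squared distance \cite{Cohn07}. However, the estimation error involves the inverse of the Gram matrix and is not a pair energy. To our knowledge, the optimal design with fewer pilots than taps has remained an open problem, even for one antenna and the exponential profile.

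In this paper, we settle this problem for all completely monotone profiles and any integer number of pilots per antenna. We split the regularized inverse that defines the optimal estimator into one contribution per tap. We then show that the same designs are optimal for each contribution, although their filters still suffer from leakage. This yields the maximum mutual information (Theorem~\ref{th:I}), the minimum MSE (Theorem~\ref{th:D}) and all the designs that attain them. We finally extend the MSE bound to continuous delay profiles (Theorem~\ref{th:wide}).

The proofs combine several known tools. These are successive cancellation \cite{Varanasi97}, the leave-one-out separation of a regularized inverse into signal and leakage terms \cite{Nguyen08,Geraci12}, a displacement equation \cite{Kailath95}, and the concavity test for generalized means of \cite[\S 3.16]{HLP}. The reduction of a completely monotone function to simple extreme cases is familiar from energy minimization \cite{Cohn07}.

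Our notation is as follows. Matrices and column vectors are set in bold, $(\cdot)^\dagger$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean or Frobenius norm. We write $\mathcal{CN}(\mathbf{0},\R)$ for the circularly symmetric Gaussian law with covariance $\R$. Logarithms are natural.

\section{System Model}

We consider $M$ transmit antennas, which may belong to different users, and one receive antenna. The channel is constant during training. Its $m$-th tap is $\h_m\sim\mathcal{CN}(\mathbf{0},s_m\I_M)$, $m\geq0$, and the taps are independent. The receiver observes $N=MQ$ pilots, where $Q$ is a positive integer. The $n$-th pilot occupies the frequency that corresponds to a point $z_n$ on the unit circle, and it carries the $n$-th row of a matrix $\X\in\mathbb{C}^{N\times M}$. The received vector is
\begin{equation}
\y=\sum_{m\geq0}\Z^m\X\h_m+\mathbf{n},\qquad \Z=\mathrm{diag}(z_1,\ldots,z_N),
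\label{eq:model}
\end{equation}
where $\mathbf{n}\sim\mathcal{CN}(\mathbf{0},\sigma^2\I_N)$ is independent noise and $\sigma^2>0$.

A \emph{design} is any pair $(\Z,\X)$ that meets the energy constraint $\tr\{\X^\dagger\X\}\leq M$. The points $z_n$ need not lie on a grid. They may also be repeated, which accounts for training over several OFDM symbols. The performance of a design is measured by the mutual information and by the minimum MSE, respectively:
\begin{align}
\mathcal{I}(\Z,\X)&=\log\det\Big(\I_N+\sigma^{-2}\sum_{m\geq0}s_m\Z^m\X\X^\dagger\Z^{-m}\Big),\\
\mathcal{D}(\Z,\X)&=\sum_{m\geq0}\E\big\|\h_m-\E[\h_m|\y]\big\|^2 .
\end{align}
By Parseval's identity, $\mathcal{D}$ is also the MSE of the frequency response averaged over the band.

We say that the power delay profile $(s_m)$ is \emph{completely monotone} (CM) if it is summable, $s_1>0$, and
\begin{equation}
s_m=\int_{[0,1)}t^m\,d\nu(t)
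\label{eq:CM}
\end{equation}
for a finite positive measure $\nu$, with $0^0=1$. Examples are $t^m$ with $0<t<1$, positive combinations of such sequences, and $(m+1)^{-\beta}$ with $\beta>1$. All terms of a CM sequence are positive. For each $j\geq0$, the sequence $(s_{j+m})_m$ is CM, with measure $t^jd\nu(t)$. So is $(s_{j+m}^2)_m$, whose measure is the image of the product measure under $(t,t')\mapsto tt'$. Unless stated otherwise, the profile is CM.

\section{Regularized Channel Estimation}

In this section, we first evaluate the designs that will turn out to be optimal. We then express the performance of an arbitrary design as a sum over the taps.

\subsection{Orthogonal Designs}

We call a design \emph{orthogonal} if
\begin{equation}
\X^\dagger\X=\I_M\qquad\text{and}\qquad\X^\dagger\Z^m\X=\mathbf{0},\quad 1\leq m<Q.
\label{eq:orth}
\end{equation}
This is the condition of \cite{Barhumi03,Minn06} for a channel with only $Q$ taps. It is met by \emph{combs}, in which each antenna sends amplitude $Q^{-1/2}$ on its own $Q$ equispaced tones and is silent on the others. For $0\leq q<Q$ we define
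\begin{equation}
P_q=\sum_{l\geq0}s_{q+lQ},\qquad P'_q=\sum_{l\geq0}s_{q+lQ}^2 .
\end{equation}

\begin{Lemma}
Every orthogonal design satisfies $\Z^Q\X=\X\mathbf{V}$ for some unitary $\mathbf{V}$. Its mutual information and MSE are given by
\begin{equation}
\mathcal{I}^\star=M\sum_{q=0}^{Q-1}\log\Big(1+\frac{P_q}{\sigma^2}\Big),\qquad
\mathcal{D}^\star=M\sum_{q=0}^{Q-1}\Big(P_q-\frac{P'_q}{\sigma^2+P_q}\Big).
\label{eq:star}
\end{equation}
\label{lem:orth}
\end{Lemma}
\begin{IEEEproof}
By (\ref{eq:orth}), the $N\times N$ matrix $[\X,\Z\X,\ldots,\Z^{Q-1}\X]$ is unitary. The columns of $\Z^Q\X$ are orthonormal and orthogonal to every block of this matrix except the first. Hence $\Z^Q\X=\X\mathbf{V}$ with $\mathbf{V}$ unitary. Observing $\y$ is therefore equivalent to observing the independent vectors
\begin{equation*}
\X^\dagger\Z^{-q}\y=\sum_{l\geq0}\mathbf{V}^l\h_{q+lQ}+\X^\dagger\Z^{-q}\mathbf{n},\qquad 0\leq q<Q.
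\end{equation*}
The $q$-th vector has covariance $(P_q+\sigma^2)\I_M$, and it reduces the MSE of $\h_{q+lQ}$ by $Ms_{q+lQ}^2/(P_q+\sigma^2)$. This gives (\ref{eq:star}).
\end{IEEEproof}

\subsection{Performance of an Arbitrary Design}

Let $r$ be the rank of $\X$. For each tap $j\geq 0$, we leave out the taps $0,\ldots,j$ and define
\begin{equation}
\R_j=\sigma^2\I_N+\sum_{m\geq1}s_{j+m}\Z^m\X\X^\dagger\Z^{-m},\qquad \G_j=\X^\dagger\R_j^{-1}\X.
\label{eq:R}
\end{equation}
Let the columns of $\mathbf{V}_j\in\mathbb{C}^{M\times r}$ be orthonormal eigenvectors of $\G_j$ with positive eigenvalues, and set
\begin{equation}
\X_j=\X\mathbf{V}_j,\qquad
\F_j=[\f_{j,1},\ldots,\f_{j,r}]=\R_j^{-1}\X_j\big(\X_j^\dagger\R_j^{-1}\X_j\big)^{-1}.
\end{equation}
Since $\G_j$ and $\X$ have the same kernel, $\X_j\X_j^\dagger=\X\X^\dagger$. Moreover, $\F_j^\dagger\X_j=\I_r$. We weigh the leakage of the later taps through the filter $\f_{j,a}$ in two ways:
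\begin{align}
A_{j,a}&=\sum_{m\geq1}s_{j+m}\big\|\X_j^\dagger\Z^{-m}\f_{j,a}\big\|^2+\sigma^2\|\f_{j,a}\|^2,\\
B_{j,a}&=\sum_{m\geq1}s_{j+m}^2\big\|\X_j^\dagger\Z^{-m}\f_{j,a}\big\|^2 .
\end{align}
Note that $A_{j,a}=\f_{j,a}^\dagger\R_j\f_{j,a}$, so $1/A_{j,a}$ is the $a$-th positive eigenvalue of $\G_j$. We also have $B_{j,a}>0$, because $\X_j^\dagger\f_{j,a}\neq\mathbf{0}$ and, by the Cayley--Hamilton theorem, $\I_N$ is a linear combination of $\Z^{-1},\ldots,\Z^{-N}$. Finally, we introduce
\begin{equation}
u_{j,a}=\log\Big(1+\frac{s_j}{A_{j,a}}\Big),\quad
v_{j,a}=\log\Big(1+\frac{s_j^2}{B_{j,a}}\Big),\quad
\Psi(u,v)=e^{-u}+\frac{e^u+e^{-u}-2}{e^v-1}.
\label{eq:uv}
\end{equation}

\begin{Lemma}
For every design,
\begin{equation}
\mathcal{I}=\sum_{j\geq0}\sum_{a=1}^ru_{j,a},\qquad
\mathcal{D}=\sum_{j\geq0}s_j\Big[M-r+\sum_{a=1}^r\Psi(u_{j,a},v_{j,a})\Big].
\label{eq:split}
\end{equation}
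\label{lem:split}
\end{Lemma}
\begin{IEEEproof}
Define $\R_{-1}$ by (\ref{eq:R}) as well. Then $\R_{j-1}=\Z(\R_j+s_j\X\X^\dagger)\Z^\dagger$ for $j\geq0$, so
\begin{equation*}
\det\R_{j-1}/\det\R_j=\det(\I_M+s_j\G_j).
\end{equation*}
We have $\mathcal{I}=\log\det(\R_{-1}/\sigma^2)$ and $\R_j\to\sigma^2\I_N$. The first formula follows by telescoping.

For the second, let $\mathcal{F}_j$ be the $\sigma$-field generated by $\y,\h_0,\ldots,\h_{j-1}$. The error $\h_k-\E[\h_k|\y]$ is the sum of the orthogonal increments
\begin{equation*}
\mathbf{d}_{j,k}=\E[\h_k|\mathcal{F}_{j+1}]-\E[\h_k|\mathcal{F}_j],\qquad 0\leq j\leq k.
\end{equation*}
Thus $\mathcal{D}=\sum_j\sum_{k\geq j}\E\|\mathbf{d}_{j,k}\|^2$. The vector
\begin{equation*}
\y_j=\Z^{-j}\Big(\y-\sum_{m<j}\Z^m\X\h_m\Big)=\X\h_j+\mathbf{w}_j
\end{equation*}
is $\mathcal{F}_j$-measurable. Here $\mathbf{w}_j$ has covariance $\R_j$ and is independent of $\h_0,\ldots,\h_j$. Hence $\mathbf{d}_{j,j}$ has covariance $(s_j^{-1}\I_M+\G_j)^{-1}$. For $m\geq1$ we have
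\begin{equation*}
\E[\h_{j+m}|\mathcal{F}_{j+1}]=s_{j+m}\X^\dagger\Z^{-m}\R_j^{-1}(\y_j-\X\h_j),
\end{equation*}
and therefore
\begin{equation*}
\mathbf{d}_{j,j+m}=-s_{j+m}\X^\dagger\Z^{-m}\R_j^{-1}\X\,\mathbf{d}_{j,j}.
\end{equation*}

We now expand $\mathbf{d}_{j,j}$ in the eigenbasis of $\G_j$, where its components are independent. Each of the $M-r$ components in the kernel contributes $s_j$. The component along the $a$-th column of $\mathbf{V}_j$ has variance $s_jA_{j,a}/(s_j+A_{j,a})$, and $\R_j^{-1}\X$ maps that column to $\f_{j,a}/A_{j,a}$. Its total contribution is
\begin{equation*}
\frac{s_jA_{j,a}}{s_j+A_{j,a}}\Big(1+\frac{B_{j,a}}{A_{j,a}^2}\Big)=s_j\Psi(u_{j,a},v_{j,a}),
\end{equation*}
where we substituted $A_{j,a}=s_j/(e^{u_{j,a}}-1)$ and $B_{j,a}=s_j^2/(e^{v_{j,a}}-1)$.
\end{IEEEproof}

For an orthogonal design, Lemma~\ref{lem:orth} shows that $\R_j\X$ is a scalar multiple of $\X$, so that $\F_j=\X_j$. The leakage $\|\X_j^\dagger\Z^{-m}\f_{j,a}\|^2$ is then one if $Q$ divides $m$, and zero otherwise. In this case $r=M$, and $(u_{j,a},v_{j,a})$ equals $(u_j^\star,v_j^\star)$ for all $a$, where
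\begin{equation}
u_j^\star=\log\Big(1+\frac{s_j}{\sigma^2+\sum_{l\geq1}s_{j+lQ}}\Big),\qquad
v_j^\star=\log\Big(1+\frac{s_j^2}{\sum_{l\geq1}s_{j+lQ}^2}\Big).
\label{eq:uvstar}
\end{equation}
Comparing Lemmas~\ref{lem:orth} and~\ref{lem:split}, we obtain
\begin{equation}
\mathcal{I}^\star=M\sum_{j\geq0}u_j^\star,\qquad
\mathcal{D}^\star=M\sum_{j\geq0}s_j\Psi(u_j^\star,v_j^\star).
\label{eq:starsplit}
\end{equation}

\section{Optimal Pilot Design}

In this section, we prove that orthogonal designs are optimal for each term $j$ in (\ref{eq:split}). We begin with the leakage under a single exponential weight, and then pass to CM weights. We finally treat the two performance measures.

\subsection{Leakage under Exponential Weights}

The first lemma shows that the filters share a budget that depends only on the number of pilots.

\begin{Lemma}
Let $\X$ and $\F=[\f_1,\ldots,\f_r]$ be $N\times r$ matrices with $\F^\dagger\X=\I_r$. For $0<t<1$, set
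\begin{equation}
\C=\sum_{m\geq1}t^m\Z^m\X\X^\dagger\Z^{-m},\qquad \phi_a(t)=\f_a^\dagger\C\f_a .
\end{equation}
Then $\phi_a(t)>0$ and
\begin{equation}
\sum_{a=1}^r\log\Big(1+\frac{1}{\phi_a(t)}\Big)\leq N\log\frac1t .
\label{eq:budget}
\end{equation}
If equality holds and all the $\phi_a(t)$ have the same value $\phi$, then $\C\F=\phi\X$.
\label{lem:budget}
\end{Lemma}
\begin{IEEEproof}
Let $\mathcal{V}$ be the span of the columns of $\Z^m\X$, $m\geq0$, and let $N'\leq N$ be its dimension. Since $\Z$ is unitary and $\Z\mathcal{V}\subseteq\mathcal{V}$, we have $\Z\mathcal{V}=\mathcal{V}$. It follows that $\C$ is positive definite on $\mathcal{V}$. Projecting the columns of $\F$ onto $\mathcal{V}$ changes neither $\F^\dagger\X$ nor $\phi_a$, so we work in $\mathcal{V}$. Taking determinants in the displacement equation
\begin{equation}
\C=t\,\Z(\C+\X\X^\dagger)\Z^\dagger
\label{eq:disp}
\end{equation}
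gives $\det(\I_r+\X^\dagger\C^{-1}\X)=t^{-N'}$.

Put $\Ph_0=(\X^\dagger\C^{-1}\X)^{-1}$ and $\F_0=\C^{-1}\X\Ph_0$. From $\F^\dagger\X=\I_r$ we get
\begin{equation}
\Ph\stackrel{\triangle}{=}\F^\dagger\C\F=\Ph_0+(\F-\F_0)^\dagger\C(\F-\F_0)\succeq\Ph_0\succ\mathbf{0}.
\label{eq:square}
\end{equation}
The diagonal $(\phi_a)$ of $\Ph$ is a doubly stochastic image of its eigenvalues, and $\log(1+1/x)$ is strictly convex on $x>0$. Therefore
\begin{equation*}
\sum_a\log(1+1/\phi_a)\leq\log\det(\I_r+\Ph^{-1})\leq\log\det(\I_r+\Ph_0^{-1})=N'\log(1/t),
\end{equation*}
which proves (\ref{eq:budget}). In the stated equality case, $N'=N$, strict convexity gives $\Ph=\phi\I_r$, and $\Ph=\Ph_0$. Then (\ref{eq:square}) gives $\F=\F_0$, that is, $\C\F=\phi\X$.
\end{IEEEproof}

\subsection{Leakage under Completely Monotone Weights}

A design may divide the budget (\ref{eq:budget}) among the filters differently for each $t$, and it may also divide the energy unequally. The next lemma implies that neither is useful. We define
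\begin{equation}
g(x)=\frac{1}{e^x-1},\qquad \kappa(y)=\frac{y(1+y)}{1+2y}=\frac y2+\frac14-\frac{1}{4(1+2y)} .
\end{equation}
Then $g'=-g(1+g)$ and $g''=g(1+g)(1+2g)$, so that $(g')^2/g''=\kappa(g)$. On $y\geq0$, the function $\kappa$ is concave, with $\kappa(0)=0$ and $\kappa'>1/2$.

\begin{Lemma}
Let $\mu$ be a nonzero measure on $(0,1)$ of total mass at most one, and let $\eta\geq0$. For a number $p>0$ and a measurable $x:(0,1)\to(0,\infty)$ with $g\circ x\in L^1(\mu)$, define
\begin{equation}
U[x,p]=\log\Big(1+\frac1\Lambda\Big),\qquad \Lambda=\int g(x(t))\,d\mu(t)+\frac\eta p .
\end{equation}
Then $U$ is concave. If $\eta>0$, it is strictly concave, where functions that agree $\mu$-a.e.\ are identified.
\label{lem:concave}
\end{Lemma}
\begin{IEEEproof}
Consider a segment $(x,p)=(1-\theta)(x_0,p_0)+\theta(x_1,p_1)$, and write $\dot x=x_1-x_0$ and $\dot p=p_1-p_0$. Along the segment,
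\begin{equation*}
g(x)\leq g(x_0)+g(x_1),\qquad |\dot x|\leq\frac{x}{\min(\theta,1-\theta)},\qquad x|g'(x)|+x^2g''(x)\leq c\,(1+g(x)),
\end{equation*}
for an absolute constant $c$. Hence the segment lies in the domain of $U$, $\Lambda$ is continuous on $[0,1]$, and it can be differentiated twice under the integral on $(0,1)$:
\begin{equation*}
\Lambda'=\int g'(x)\dot x\,d\mu-\frac{\eta\dot p}{p^2},\qquad
\Lambda''=\int g''(x)\dot x^2\,d\mu+\frac{2\eta\dot p^2}{p^3}.
\end{equation*}
The Cauchy--Schwarz inequality, Jensen's inequality with $\kappa(0)=0$, and $\kappa'>1/2$ give in turn
\begin{equation}
(\Lambda')^2\leq\Lambda''\Big[\int\kappa(g(x))\,d\mu+\frac{\eta}{2p}\Big]
\leq\Lambda''\Big[\kappa\Big(\int g(x)\,d\mu\Big)+\frac{\eta}{2p}\Big]
\leq\Lambda''\kappa(\Lambda).
\label{eq:CS}
\end{equation}
It follows that
\begin{equation*}
\frac{d^2U}{d\theta^2}=-\frac{\Lambda''-(\Lambda')^2/\kappa(\Lambda)}{\Lambda(1+\Lambda)}\leq0 .
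\end{equation*}
If $\eta>0$ and the endpoints differ, then $\Lambda''>0$ and the last inequality in (\ref{eq:CS}) is strict.
\end{IEEEproof}

\begin{Lemma}
Let $(w_m)$ be CM, let $\eta\geq0$, and let $r\leq M$. Let $\X$ and $\F=[\f_1,\ldots,\f_r]$ be $N\times r$ matrices with $\F^\dagger\X=\I_r$ and $\tr\{\X^\dagger\X\}\leq M$. Then
\begin{equation}
\sum_{a=1}^r\log\Big(1+\frac{w_0}{\sum_{m\geq1}w_m\|\X^\dagger\Z^{-m}\f_a\|^2+\eta\|\f_a\|^2}\Big)
\leq M\log\Big(1+\frac{w_0}{\eta+\sum_{l\geq1}w_{lQ}}\Big).
\label{eq:key}
\end{equation}
If $\eta>0$ and equality holds, then $r=M$ and $(\Z,\X)$ satisfies (\ref{eq:orth}).
\label{lem:key}
\end{Lemma}
\begin{IEEEproof}
For $r=0$ the inequality is strict and trivial, so let $r\geq1$. After dividing $(w_m)$ and $\eta$ by $w_0$, we may assume $w_0=1$. Let $\mu$ be the restriction to $(0,1)$ of the measure that represents $(w_m)$. With $\phi_a$ as in Lemma~\ref{lem:budget}, set
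\begin{equation*}
x_a(t)=\log(1+1/\phi_a(t)),\qquad p_a=\|\f_a\|^{-2},\qquad x^\star(t)=Q\log(1/t).
\end{equation*}
Then
\begin{equation*}
\int g(x_a)\,d\mu=\int\phi_a\,d\mu=\sum_{m\geq1}w_m\|\X^\dagger\Z^{-m}\f_a\|^2<\infty,
\qquad \int g(x^\star)\,d\mu=\sum_{l\geq1}w_{lQ}.
\end{equation*}
Thus (\ref{eq:key}) reads $\sum_aU[x_a,p_a]\leq MU[x^\star,1]$.

By Lemma~\ref{lem:budget}, $\sum_ax_a\leq Mx^\star$. Let $\mathbf{c}_a$ be the $a$-th column of $\X$. Since $\f_a^\dagger\mathbf{c}_a=1$, we have $p_a\leq\|\mathbf{c}_a\|^2$, and so $\sum_ap_a\leq M$.

The function $k(\lambda)=U[\lambda x^\star,\lambda]$ is defined for all $\lambda>0$, because $g(\lambda x)\leq1/(\lambda x)\leq(1+g(x))/\lambda$. It is positive and concave, so $k(\lambda)/\lambda$ is nonincreasing. By Lemma~\ref{lem:concave} and the monotonicity of $U$,
\begin{equation}
\sum_{a=1}^rU[x_a,p_a]\leq r\,U\Big[\frac1r\sum_ax_a,\frac1r\sum_ap_a\Big]\leq r\,k(M/r)\leq M\,k(1).
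\label{eq:chain}
\end{equation}
This proves (\ref{eq:key}).

Now suppose that $\eta>0$ and that equality holds. Then $U$ is strictly concave and strictly increasing in both arguments, and $k(\lambda)/\lambda$ is strictly decreasing. From (\ref{eq:chain}) we get $r=M$, and also $p_a=1$ and $x_a=x^\star$ $\mu$-a.e.\ for every $a$. The bounds $\|\mathbf{c}_a\|^2\geq p_a=1$ and the energy constraint force $\|\mathbf{c}_a\|=1$. Hence $\f_a=\mathbf{c}_a$, that is, $\F=\X$ and $\X^\dagger\X=\I_M$.

Choose $t$ such that $x_a(t)=x^\star(t)$ for all $a$. The equality case of Lemma~\ref{lem:budget} gives $\C\X=\phi\X$, with $\phi=t^Q/(1-t^Q)$. We claim that
\begin{equation}
(\C+\X\X^\dagger)\Z^m\X=t^{m-Q}\phi\,\Z^m\X,\qquad 0\leq m<Q.
\label{eq:ind}
\end{equation}
For $m=0$ this holds because $1+\phi=t^{-Q}\phi$. Let $1\leq m<Q$, and assume (\ref{eq:ind}) for $m-1$. By (\ref{eq:disp}), $\C\Z^m\X=t^{m-Q}\phi\,\Z^m\X$. The columns of $\Z^m\X$ and those of $\X$ are thus eigenvectors of the Hermitian matrix $\C$ with different eigenvalues. Hence $\X^\dagger\Z^m\X=\mathbf{0}$, which also yields (\ref{eq:ind}) for $m$. This establishes (\ref{eq:orth}).
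\end{IEEEproof}

\subsection{Maximum Mutual Information}

\begin{Theorem}
For every CM profile, all $M,Q\geq1$ and all $\sigma^2>0$, every design satisfies
\begin{equation}
\mathcal{I}(\Z,\X)\leq\mathcal{I}^\star=M\sum_{q=0}^{Q-1}\log\Big(1+\frac{P_q}{\sigma^2}\Big).
\end{equation}
Equality holds if and only if the design is orthogonal.
\label{th:I}
\end{Theorem}
\begin{IEEEproof}
We apply Lemma~\ref{lem:key} to $\X_j$ and $\F_j$, with $w_m=s_{j+m}$ and $\eta=\sigma^2$. This gives
\begin{equation}
\sum_{a=1}^ru_{j,a}\leq Mu_j^\star .
\label{eq:ubound}
\end{equation}
The bound follows by summing over $j$ and using (\ref{eq:split}) and (\ref{eq:starsplit}). If it is attained, then (\ref{eq:ubound}) is an equality for every $j$. In that case $r=M$, the matrix $\mathbf{V}_j$ is unitary, and $(\Z,\X\mathbf{V}_j)$ is orthogonal. Hence $(\Z,\X)$ is orthogonal. The converse is Lemma~\ref{lem:orth}.
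\end{IEEEproof}

\subsection{Minimum Mean-Square Error}

The function $\Psi$ is not monotone in $u$, so less leakage does not always mean a smaller term in (\ref{eq:split}). We now show that CM profiles stay on the favorable side of the turning point.

\begin{Lemma}
The function $\Psi$ is convex on $\mathbb{R}\times(0,\infty)$. At $(u_j^\star,v_j^\star)$ it satisfies $\partial_u\Psi<0$ and $\partial_v\Psi\leq0$.
\label{lem:Psi}
\end{Lemma}
\begin{IEEEproof}
Write $g=g(v)$ and $\chi=e^u+e^{-u}-2\geq0$, so that $\Psi=e^{-u}+\chi g$. Then
\begin{equation*}
\partial_u\Psi=ge^u-(1+g)e^{-u},\qquad \partial_v\Psi=-\chi g(1+g)\leq0 .
\end{equation*}
The second derivatives are
\begin{equation*}
\partial_u^2\Psi=ge^u+(1+g)e^{-u}>0,\quad
\partial_v^2\Psi=\chi g(1+g)(1+2g),\quad
\partial_u\partial_v\Psi=-(e^u-e^{-u})g(1+g).
\end{equation*}
Since $(e^u-e^{-u})^2=\chi(e^u+e^{-u}+2)$, the determinant of the Hessian is
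\begin{equation*}
\chi\,g(1+g)\big[(1+g)e^{-u/2}-ge^{u/2}\big]^2\geq0 .
\end{equation*}
Hence $\Psi$ is convex.

As $(1+g)/g=e^v$, we have $\partial_u\Psi<0$ exactly when $2u<v$. Put $c_l=s_{j+lQ}/s_j$. These are the moments of $t^Q$ under the probability measure $t^jd\nu/s_j$, so Chebyshev's integral inequality gives $c_{l+k}\geq c_lc_k$. With $S_1=\sum_{l\geq1}c_l$ and $S_2=\sum_{l\geq1}c_l^2$, we obtain
\begin{equation*}
S_1^2=S_2+2\sum_{l\geq1}\sum_{k\geq1}c_lc_{l+k}\geq S_2(1+2S_1).
\end{equation*}
Equivalently, $(1+1/S_1)^2\leq1+1/S_2=e^{v_j^\star}$. Since $\sigma^2>0$, we also have $e^{u_j^\star}<1+1/S_1$. Thus $2u_j^\star<v_j^\star$.
\end{IEEEproof}

\begin{Theorem}
For every CM profile, all $M,Q\geq1$ and all $\sigma^2>0$, every design satisfies
\begin{equation}
\mathcal{D}(\Z,\X)\geq\mathcal{D}^\star=M\sum_{q=0}^{Q-1}\Big(P_q-\frac{P'_q}{\sigma^2+P_q}\Big).
\end{equation}
Equality holds if and only if the design is orthogonal.
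\label{th:D}
\end{Theorem}
\begin{IEEEproof}
Fix $j$. We apply Lemma~\ref{lem:key} to the same matrices $\X_j$ and $\F_j$, now with the CM sequence $w_m=s_{j+m}^2$ and with $\eta=0$. This gives
\begin{equation}
\sum_{a=1}^rv_{j,a}\leq Mv_j^\star .
\label{eq:vbound}
\end{equation}
By Lemma~\ref{lem:Psi}, there are $\alpha_j>0$ and $\beta_j\geq0$ such that, for all $u$ and all $v>0$,
\begin{equation}
\Psi(u,v)\geq\Psi(u_j^\star,v_j^\star)+\alpha_j(u_j^\star-u)+\beta_j(v_j^\star-v).
\label{eq:tangent}
\end{equation}
Since $\Psi(0,v)=1$, letting $u=0$ and $v\downarrow0$ yields $1\geq\Psi(u_j^\star,v_j^\star)+\alpha_ju_j^\star+\beta_jv_j^\star$. We add $M-r$ copies of this inequality to the $r$ instances of (\ref{eq:tangent}) at $(u_{j,a},v_{j,a})$, and obtain
\begin{multline*}
M-r+\sum_a\Psi(u_{j,a},v_{j,a})\geq M\Psi(u_j^\star,v_j^\star)\\
+\alpha_j\Big(Mu_j^\star-\sum_au_{j,a}\Big)+\beta_j\Big(Mv_j^\star-\sum_av_{j,a}\Big).
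\end{multline*}
The last two terms are nonnegative by (\ref{eq:ubound}) and (\ref{eq:vbound}). We multiply by $s_j$ and sum over $j$. By (\ref{eq:split}) and (\ref{eq:starsplit}), this gives $\mathcal{D}\geq\mathcal{D}^\star$.

Because $\alpha_j>0$, equality forces equality in (\ref{eq:ubound}). The design is then orthogonal, as in the proof of Theorem~\ref{th:I}. The converse is Lemma~\ref{lem:orth}.
\end{IEEEproof}

The optimal designs therefore depend neither on the CM profile nor on the noise level, and the transmitters need not know them. For $M=1$, the optimal designs are exactly the equispaced equal-power ones. Indeed, the unitary matrix in the proof of Lemma~\ref{lem:orth} has orthonormal rows, so the powers are equal and the $z_n$ are distinct. The relation $\Z^Q\X=\X\mathbf{V}$ then shows that all the $z_n^Q$ coincide.

\subsection{Channels with Finitely Many Taps}

A CM profile has infinite support. The following corollary transfers the result to two finite models.

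\begin{Corollary}
(a) Let a CM profile be set to zero for $m\geq L$. Then the MSE of every orthogonal design exceeds the minimum by at most
\begin{equation}
M\Big(1+\frac{s_0}{4\sigma^2}\Big)\sum_{m\geq L}s_m .
\label{eq:tail}
\end{equation}
(b) Consider $T$ subcarriers, so that $z_n^T=1$, where $Q$ divides $T$. Let the channel have $T$ taps with variances $t^m$, $0\leq m<T$, where $0<t<1$. Then the designs that maximize $\mathcal{I}$, and those that minimize $\mathcal{D}$, are exactly the orthogonal ones.
\end{Corollary}
\begin{IEEEproof}
(a) Let $\mathcal{D}_L$ denote the MSE for the truncated profile. Revealing the late taps to the receiver shows that $\mathcal{D}_L\leq\mathcal{D}^\star$ for an orthogonal design.

For any design, the optimal estimator of the truncated channel has the form $\mathbf{S}^{1/2}\mathbf{B}^\dagger(\mathbf{B}\mathbf{B}^\dagger+\sigma^2\I_N)^{-1}$, where $\mathbf{S}$ is the covariance of the first $L$ taps. Its squared spectral norm is at most $s_0/(4\sigma^2)$. We use it on the full channel, and estimate the late taps by zero. The late taps have total energy $M\sum_{m\geq L}s_m$, and they add an independent term of at most this energy to $\y$. Theorem~\ref{th:D} then shows that $\mathcal{D}^\star$ is at most $\mathcal{D}_L$ plus (\ref{eq:tail}).

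(b) Take the CM profile $s_m=(1-t^T)t^m$, $m\geq0$. Since $\Z^T=\I_N$, both models give the same covariance $\R$ of $\y$, and hence the same $\mathcal{I}$. In either model, observing $\y$ reduces the MSE by the sum of the terms $\tr\{\X^\dagger\Z^{-m}\R^{-1}\Z^m\X\}$, weighted by the squared tap variances. These terms have period $T$ in $m$, and
\begin{equation*}
\sum_{l\geq0}s_{m+lT}^2=t^{2m}\,\frac{1-t^T}{1+t^T}.
\end{equation*}
The two reductions are thus proportional, with a factor that does not depend on the design. Combs exist on the grid, so Theorems~\ref{th:I} and~\ref{th:D} give the claim.
\end{IEEEproof}

\section{Large-System Analysis}

In this section, we allow the delays to be continuous and let the bandwidth grow at a fixed pilot density. The entries of the frequency response $\h(f)\in\mathbb{C}^M$ are independent, zero-mean, circularly symmetric stationary Gaussian processes with covariance $\int_0^\infty p(\tau)e^{-2\pi if\tau}d\tau$ at lag $f$. We assume that the profile $p$ is nonzero, integrable, and a positive mixture of the exponentials $e^{-a\tau}$, $a>0$.

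The $N=MQ$ pilots lie at arbitrary frequencies $f_n\in[0,W]$. The $n$-th observation is the $n$-th row of $\X$ times $\h(f_n)$, plus noise of variance $\sigma^2$, and $\tr\{\X^\dagger\X\}\leq M$ as before. We write $\Delta=Q/W$ for the pilot density per antenna, and $\zeta=\sigma^2W$ for the noise variance divided by the pilot energy per antenna and unit bandwidth.

\begin{Theorem}
For every bandwidth and every design, the MSE per antenna averaged over $[0,W]$ is at least
\begin{equation}
\mathcal{D}_\infty=\int_0^\infty p(\tau)\,d\tau-\int_0^\Delta\frac{\sum_{l\geq0}p(\tau+l\Delta)^2}{\zeta+\sum_{l\geq0}p(\tau+l\Delta)}\,d\tau .
\label{eq:wide}
\end{equation}
Combs attain $\mathcal{D}_\infty$ in the limit $W\to\infty$ with $\Delta$ and $\zeta$ fixed.
\label{th:wide}
\end{Theorem}
\begin{IEEEproof}
The optimal estimator is linear, say $\mathbf{L}(f)\y$. Let $\mathbf{T}(\tau)=\mathrm{diag}(e^{-2\pi if_n\tau})$, and define
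\begin{equation*}
\varepsilon(\tau)=\frac1W\int_0^W\big\|e^{-2\pi if\tau}\I_M-\mathbf{L}(f)\mathbf{T}(\tau)\X\big\|^2df,\qquad
\varepsilon_0=\frac{\sigma^2}{W}\int_0^W\|\mathbf{L}(f)\|^2df .
\end{equation*}
For $0<\theta<1$, the sequence $s_m^\theta=p((m+\theta)/W)/W$ is CM. The band-averaged MSE, summed over the antennas, equals
\begin{equation}
\int_0^\infty p(\tau)\varepsilon(\tau)\,d\tau+\varepsilon_0
=\int_0^1\Big[\sum_{m\geq0}s_m^\theta\,\varepsilon\Big(\frac{m+\theta}{W}\Big)+\varepsilon_0\Big]d\theta .
\label{eq:theta}
\end{equation}
Consider the model (\ref{eq:model}) with profile $s^\theta$ and $\Z=\mathbf{T}(1/W)$. The bracket in (\ref{eq:theta}) is the band-averaged error made when $\sum_m\h_me^{-2\pi ifm/W}$ is estimated by $e^{2\pi if\theta/W}\mathbf{L}(f)\mathbf{T}(\theta/W)\y$. By Parseval's identity and Theorem~\ref{th:D}, it is at least the value of $\mathcal{D}^\star$ for $s^\theta$. The integral of this value over $\theta$ is $M\mathcal{D}_\infty$.

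For the last claim, a comb provides samples of each process at spacing $1/\Delta$, with noise variance $\sigma^2Q=\zeta\Delta$. For an infinite comb, the MSE averaged over one period is (\ref{eq:wide}), by the classical formula for an undersampled stationary process \cite{Matthews00}. If only the $K$ nearest samples on each side are used, this average decreases to (\ref{eq:wide}) as $K\to\infty$, by martingale and dominated convergence. For fixed $K$, these samples are available outside a fraction $O(K/Q)$ of the band. We let $W\to\infty$ and then $K\to\infty$.
\end{IEEEproof}

For the exponential profile $p(\tau)=e^{-\tau/\tau_0}/\tau_0$, the substitution $x=e^{-\tau/\tau_0}$ in (\ref{eq:wide}) gives
\begin{equation}
\mathcal{D}_\infty=\frac{1}{1+b}\Big(2b+c\log\frac{1+c}{b+c}\Big),\qquad b=e^{-\Delta/\tau_0},\quad c=\zeta\tau_0(1-b).
\label{eq:exp}
\end{equation}
In particular, no choice of frequencies, powers or sequences can bring the error below the floor $2/(1+e^{\Delta/\tau_0})$.

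\section{Numerical Results}

In this section, we evaluate (\ref{eq:exp}) and give an example outside the CM class. Table~\ref{tab} lists the minimum MSE for the exponential profile as a function of the normalized density $\Delta/\tau_0$ and of the signal-to-noise ratio $\rho=1/(\zeta\tau_0)$. At the lowest density, additional pilot energy is of little use beyond $20$\,dB, since leakage dominates the error.

\begin{table}[ht]
\centering
\caption{Minimum wideband MSE per antenna for the exponential profile.}
\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$\Delta/\tau_0$ & $\rho=10$\,dB & $\rho=20$\,dB & $\rho\to\infty$\\
\hline
2 & 0.359 & 0.253 & 0.238\\
4 & 0.252 & 0.070 & 0.036\\
6 & 0.241 & 0.049 & 0.005\\
\hline
\end{tabular}
\end{table}

We next show that Theorems~\ref{th:I} and~\ref{th:D} do not extend to all decreasing convex profiles. Let $M=1$, $Q=2$ and $(s_m)=(3,2,1,0,0,\ldots)$. Take two pilots of energy $1/2$ each, and let $x$ be the cosine of the angle between $z_1$ and $z_2$. With $d=6+2\sigma^2$, a direct calculation with $2\times2$ matrices gives
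\begin{equation}
\mathcal{I}=\log\frac{d^2-(8+16x+12x^2)}{4\sigma^4},\qquad
\mathcal{D}=6-\frac{28d-2(24+36x+24x^2)}{d^2-(8+16x+12x^2)} .
\end{equation}
The comb has $x=-1$, where $8+16x+12x^2=4$. At $x=-2/3$ this polynomial equals $8/3$, so the mutual information is larger at every noise level. For $\sigma^2=5$, the same choice lowers the MSE from $6-106/63$ to $6-32/19$.

\section{Conclusions}

In this paper, we studied pilot design for MIMO-OFDM when the taps cannot all be resolved. For completely monotone delay profiles, we proved that the designs that are orthogonal on the first $Q$ taps, and only these, minimize the MSE and maximize the mutual information. Equispaced combs thus remain exactly optimal in the presence of aliasing, at every noise level. We also obtained the minimum MSE for continuous profiles in the wideband limit.

Our analysis assumes that all antennas have the same profile and that the number of pilots is a multiple of the number of antennas. We have not determined the optimum without these assumptions. The proof also uses the fact that delays are one-sided, so that the taps can be cancelled in order. It does not cover two-sided spectra, such as the Doppler spectra that govern the placement of pilots in time.

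\end{document}
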